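# The range of validity of Compton–Schwarzschild duality in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** With $n$ compact extra dimensions, Lake and Carr argued that a wave packet which fills the internal space has effective Compton radius $R_C\propto M^{-1/(1+n)}$. This is dual to the Schwarzschild radius and keeps the black hole threshold at the Planck mass $M_P$. We replace their heuristic argument by a theorem covering packets of every shape. We let the packet source the Einstein constraint equations, with momentarily static and conformally flat data, and find the lightest black hole that can contain it. If the momentum spread is $P$ in the large dimensions and $Q\le P$ in the compact ones, this black hole has radius $R_C\sim\min\{R_S(M_P^2/P),\,1/Q\}$. No symmetry is assumed, and the constants depend only on $n$. The packet therefore need not be in the lowest Kaluza–Klein mode for duality to hold. The threshold stays at $M_P$ until $Q$ reaches the inverse Schwarzschild radius of a Planck mass, and then falls to the higher-dimensional Planck mass. For $n\ge2$ and quasi-spherical packets with a Kaluza–Klein cut-off, the same law governs the existence of any trapped surface, even one enclosing only part of the packet.

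## 1 Introduction

In three spatial dimensions a mass $M$ defines a quantum length $R_C\sim1/M$ and a gravitational length $R_S\sim GM$. (We set $\hbar=c=1$.) The two lines cross in the $(M,R)$ diagram at the Planck scales $M_P=1/R_P=G^{-1/2}$, and the map $M\to M_P^2/M$ exchanges them.

Suppose there are $n$ further dimensions of size $R_E\gg R_P$, so that the fundamental gravitational constant is $G_D=GR_E^n$. A small black hole then has $R_S\sim(G_DM)^{1/(1+n)}$. If the Compton line is unchanged, the crossing moves down to $M_P'=G_D^{-1/(2+n)}$, which could be as low as a TeV [1].

Lake and Carr [2,3] proposed that the Compton line changes too. They considered packets which are spherical in the large dimensions ("quasi-spherical") and assigned them a radius equal to the geometric mean of their $1+n$ independent widths. With momentum spread $P$ in the large dimensions and $Q$ in each compact one, this gives

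$$R^{1+n}\gtrsim \frac1{PQ^n}.\tag{1.1}$$

For a packet filling the internal space, $Q\sim1/R_E$. Putting $P\sim M$ then yields

$$R_C\sim R_*\left(\frac{M_P}{M}\right)^{1/(1+n)},\qquad R_*=(R_PR_E^n)^{1/(1+n)},\tag{1.2}$$

which restores the duality and returns the threshold to $M_P$. The proposal is reviewed in [4], and Lake, Liang and Watcharapasorn [5] obtained it again from a Newtonian self-energy argument. None of these works constructs or excludes a horizon. Moreover, Eq. (1.1) suggests that the conclusion is fragile, since the threshold would drop as soon as a few Kaluza–Klein modes were excited.

Horizon formation has been studied separately for particular classical sources. Ida and Nakao [6] found that a uniform line source in five dimensions has an apparent horizon however long it is. Yoo, Nakao and Ida [7] found numerically that a long, infinitely thin spheroid has none, and traced the difference to the way its density vanishes at the ends. Two-centre Kaluza–Klein data were examined in [8]. Wave-packet effects in collisions were considered in [9], and the suppression of cross-sections on thick branes in [10].

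In this paper we connect these two subjects, using initial data of the kind employed in [6,7]. We prove that the lightest black hole which can contain a packet of mass $M$ has radius

$$R_C\sim\min\left\{R_*\left(\frac{M_P}{M}\right)^{1/(1+n)},\ \frac1Q\right\}\qquad(P\sim M\gtrsim1/R_E,\ \ Q\le P).\tag{1.3}$$

This derives Eq. (1.2), extends it to arbitrary packets, and shows where it stops being true. It also improves Eq. (1.1) by the factor $\min\{(QR_E)^n,P/Q\}$ when $Q\gtrsim 1/R_E$. The reason is a quantitative version of the end effect seen in [7]. A horizon which does not cover the internal space has an edge, and an edge costs internal momentum.

Sec. 2 defines the problem. Sec. 3 gives a necessary condition for a horizon and two families of examples. Sec. 4 proves the general form of Eq. (1.3), and Sec. 5 treats horizons which enclose only part of the packet. Sec. 6 discusses the production threshold and Sec. 7 concludes. Two technical estimates are proved in the Appendices.

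## 2 Definition of the Compton wavelength

Space is $X=\mathbb R^3\times T$, where $T$ is a flat rectangular $n$-torus with $n\ge1$, periods $L_1,\dots,L_n$ and volume $V$. Thus $G=G_D/V$. We write $d=3+n$, $z=(x,y)$ with $x\in\mathbb R^3$ and $y\in T$, and $r=|x|$. Functions on $X$ are also regarded as periodic functions on $\mathbb R^d$. The symbols $\lesssim$, $\sim$, $O(\cdot)$ and $C$ involve constants which **depend only on $n$**.

Define the internal volume seen at scale $\ell$, and the Schwarzschild radius, by

$$V(\ell)=\prod_{i=1}^n\min(\ell,L_i),\qquad R_S\,V(R_S)=G_DM.\tag{2.1}$$

Up to constants, this is the Schwarzschild line of [2] for any hierarchy of periods. Note that $V(\ell)\le V(a\ell)\le a^nV(\ell)$ for $a\ge1$.

A *packet* is a normalized Lipschitz function $\psi\in H^1(X)$. Let $\Delta_\psi P$ and $\Delta_\psi Q$ be the standard deviations of $-i\nabla_x$ and $-i\nabla_y$. As in [2], they refer to the flat background. Since $|\partial|\psi||\le|(\partial-ik)\psi|$ for any real constant $k$,

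$$\|\nabla_x|\psi|\|_2\le\Delta_\psi P,\qquad\|\nabla_y|\psi|\|_2\le\Delta_\psi Q.\tag{2.2}$$

We couple the packet to gravity semi-classically. The initial data have zero extrinsic curvature, metric $u^{4/(1+n)}\delta_{ij}$ and energy density $M|\psi|^2u^{-(5+n)/(1+n)}$. With this standard weighting the ADM mass is $M$, and the Hamiltonian constraint is exactly

$$-\nabla^2u=\rho\equiv m|\psi|^2,\qquad m=4\pi\,\frac{1+n}{2+n}\,G_DM.\tag{2.3}$$

The solution tending to one at infinity is $u=1+\Phi$, where

$$\Phi(z)=\int_{\mathbb R^d}\Gamma(z-z')\rho(z')\,dz',\qquad\Gamma(z)=\frac{1}{(1+n)|S^{2+n}|\,|z|^{1+n}}.\tag{2.4}$$

Let $\Omega\subset X$ be a non-empty compact domain with smooth boundary $\Sigma$. It may be disconnected and have any topology. Let $\nu$ be its outward normal and $H$ its mean curvature in the flat metric. We call $\Omega$ *trapped* if the outward null expansion of $\Sigma$ is non-positive. For these data the condition is

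$$H+p\,\frac{\partial_\nu u}{u}\le0\quad\text{on }\Sigma,\qquad p=\frac{2(2+n)}{1+n}.\tag{2.5}$$

A packet is *enclosed* if its support lies in a trapped region.

The role of the Compton radius in [2] is to decide whether a particle fits inside its own horizon, and we take this as its definition. Let $M_{\min}(P,Q)$ be the infimum of the masses of enclosed packets with $\Delta_\psi P\le P$ and $\Delta_\psi Q\le Q$. We put

$$R_C(P,Q)=R_S\big(M_{\min}(P,Q)\big).\tag{2.6}$$

## 3 Higher-dimensional black holes

### 3.1 A necessary condition

We shall use the following fact, which is proved in Appendix A.

**Proposition 1.** *There is a constant $c_0>0$, depending only on $n$, such that $\Phi\ge c_0$ at every point of every trapped region.*

This is related to the mass–capacity inequalities of Bray [11] and their conformally flat versions [12,13]. We need a pointwise form which is valid on $X$ and assumes no convexity.

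### 3.2 Two families of enclosed packets

**Packets filling the internal space.** Let $\psi$ be independent of $y$, spherical in $x$ and supported in $r\le R$. Outside the support, $u=1+m/(4\pi Vr)$. The cylinder $r=R$ has $H=2/R$, so Eq. (2.5) holds precisely when $R\le GM/(2+n)$. The packet $\psi\propto\sin(\pi r/R)/r$ has $\Delta_\psi P=\pi/R$ and $\Delta_\psi Q=0$. Choosing $R=\pi/P$, it is enclosed whenever

$$GMP\ge\pi(2+n).\tag{3.1}$$

The coefficient is optimal in this class. At a point of an enclosing region where $r$ takes its largest value $R$, we have $H\ge2/R$, which forces $R\le GM/(2+n)$. The lowest Dirichlet eigenvalue of the ball then gives $\Delta_\psi P\ge\pi/R$.

**Localized packets.** Let $\ell=C_1/Q$, and let $J$ be the set of $i$ with $L_i\ge\Lambda\ell$, where $C_1$ and $\Lambda$ are large constants. Put

$$j=|J|,\qquad V'=\prod_{i\notin J}L_i,\qquad s^2=r^2+\sum_{i\in J}y_i^2.$$

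Take $\psi\propto(\ell-s)_+$, extended periodically. Both momentum spreads are $O(1/\ell)$, and hence at most $Q$ for large $C_1$.

Here $\Phi$ is the $(3+j)$-dimensional potential of a lattice of spherical masses $m/V'$. For $s\ge\ell$ the central mass contributes $\Phi_0(\ell/s)^{1+j}$, with $\Phi_0\sim m/(V'\ell^{1+j})$. The sum of $|k|^{-1-j}$ over non-zero $k\in\mathbb Z^j$ converges, so the other masses contribute $O(\Phi_0/\Lambda)$ to $\Phi$ and to $\ell\nabla\Phi$ on $s=\ell$. This surface has $H=(2+j)/\ell$, and therefore

$$\ell\,(uH+p\,\partial_\nu u)=2+j-\big[p(1+j)-(2+j)+O(1/\Lambda)\big]\Phi_0.\tag{3.2}$$

We have $p(1+j)-(2+j)\ge p-2>0$. So we can fix $\Lambda$ such that the surface is trapped once $\Phi_0$ exceeds a constant. Since $V'\ell^j\le\Lambda^nV(\ell)$, the packet is enclosed whenever

$$G_DM\ge C\,V(1/Q)/Q.\tag{3.3}$$

## 4 Quantum particles in higher dimensions

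We now show that no packet does better than these two families by more than a constant factor. Consider an enclosed packet with $\Delta_\psi P\le P$ and $\Delta_\psi Q\le Q$. Define its internal profile and its *shadow* by

$$f(y)=\Big(\int\rho(x,y)\,dx\Big)^{1/2},\qquad S=\{y:f(y)>0\}.$$

The function $f$ is Lipschitz, so $S$ is open. By Eq. (2.2) and the Cauchy–Schwarz inequality,

$$\int_Tf^2=m,\qquad\int_T|\nabla f|^2\le mQ^2.\tag{4.1}$$

The projection of the trapped region onto $T$ is closed and contains $S$. Proposition 1 therefore gives

$$\sup_x\Phi(x,y)\ge c_0\qquad\text{for all }y\in\overline S.\tag{4.2}$$

### 4.1 Packets with a large shadow

**Lemma 2.** *Every packet with $\Delta_\psi P\le P$ satisfies $\int_T\sup_x\Phi(x,y)\,dy\lesssim mP$.*

*Proof.* The Green function of $X$ is the time integral of the product of the heat kernels of $\mathbb R^3$ and $T$. Call the first kernel $k_t$. The second is positive and has unit integral, so

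$$\int_T\sup_x\Phi\,dy\le\int_0^\infty dt\int_T\|k_t*\rho(\cdot,y)\|_\infty\,dy.$$

The inner integral is $O(mt^{-3/2})$, because $\|k_t\|_\infty\sim t^{-3/2}$. It is also $O(mP^2t^{-1/2})$. This follows from $\|k_t\|_{3/2}\sim t^{-1/2}$ and the three-dimensional Sobolev inequality, which gives $\|\rho(\cdot,y)\|_3\lesssim m\int|\nabla_x|\psi||^2dx$. Use the first bound for $t>P^{-2}$ and the second for $t<P^{-2}$. ∎

Together with Eq. (4.2), this gives $|S|\lesssim mP$. Hence

$$|S|>V/2\quad\Longrightarrow\quad m\gtrsim V/P.\tag{4.3}$$

### 4.2 Packets with an edge

If the shadow is small, its boundary provides a second constraint. To extract it we need a trace inequality of Jonsson–Wallin type [14], proved in Appendix B. Let $\mu$ be a measure on $\mathbb R^n$ which gives mass at most $(2s)^{n-1}$ to every ball of radius $s$. Then every compactly supported Lipschitz function $F$ satisfies

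$$\int d\mu(y)\int_{\mathbb R^n}\frac{|F(y+h)-F(y)|^2}{|h|^{1+n}}\,dh\lesssim\int_{\mathbb R^n}|\nabla F|^2.\tag{4.4}$$

**Lemma 3.** *If $|S|\le V/2$, then $m\gtrsim V(1/Q)/Q$.*

*Proof.* We work on the covering space $\mathbb R^n$, using cubes parallel to the axes with side $\ell=c_1/Q$, where $c_1$ is a small constant. For such a cube $B$ and any periodic $g\ge0$, counting periods gives

$$\int_Bg\le\frac{2^n\ell^n}{V(\ell)}\int_Tg.\tag{4.5}$$

*Step 1: a half-filled cube.* Suppose $S$ occupied at most half of every cube. The Poincaré inequality would give $\int_Bf^2\le C\ell^2\int_B|\nabla f|^2$. Averaging over the position of $B$ and using Eq. (4.1), we would find $1\le Cc_1^2$, which is false for small $c_1$. So some cube is more than half filled. The mean filling fraction is $|S|/V\le1/2$. By continuity, some cube $B$ is exactly half filled.

*Step 2: a measure on the edge.* The indicator function of $S$ has variance $1/4$ on $B$. By the Efron–Stein inequality [15], this is at most the sum, over the $n$ coordinate directions, of the mean variance along segments in that direction. The variance along a segment is at most $1/4$, and it vanishes unless the segment meets $\partial S$. So in some direction, a fraction at least $1/n$ of the segments crossing $B$ meet $\partial S$.

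Map each such segment to its first point on $\partial S$, and let $\mu$ be the image of the $(n-1)$-dimensional Lebesgue measure on these segments. (For $n=1$ it is a unit point mass.) This measure is carried by $B\cap\partial S$, satisfies the hypothesis of Eq. (4.4), and has total mass at least $\ell^{n-1}/n$.

*Step 3: the cost of the edge.* Let $y\in B\cap\partial S$. Using $|z-z'|\ge|y-y'|$ in Eq. (2.4), we obtain from Eq. (4.2)

$$1\lesssim\int_{\mathbb R^n}\frac{f(y+h)^2}{|h|^{1+n}}\,dh.\tag{4.6}$$

Tile $\mathbb R^n$ by cubes and apply Eq. (4.5) to each. This shows that the region $|h|>\ell$ contributes $O\big(m/(\ell V(\ell))\big)$.

For the region $|h|\le\ell$, put $F=\zeta f$. Here $\zeta$ is a cut-off equal to one on the concentric cube $3B$ and supported in $5B$, with $|\nabla\zeta|\lesssim1/\ell$. Since $F(y)=0$, this region contributes at most the inner integral in Eq. (4.4). Also, Eqs. (4.1) and (4.5) give

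$$\int|\nabla F|^2\lesssim\frac{\ell^n}{V(\ell)}\,m\,(Q^2+\ell^{-2})\lesssim\ell^{n-1}\frac{m}{\ell V(\ell)}.$$

Averaging Eq. (4.6) with respect to $\mu$ and applying Eq. (4.4), we find $1\lesssim m/(\ell V(\ell))$. ∎

### 4.3 Modified Compton wavelength

Eq. (4.3) and Lemma 3 cover all enclosed packets. Eqs. (3.1) and (3.3) supply matching examples when $Q\le P$. Since $V/P=G_DM_P^2/P$, we have proved our main result.

**Theorem 1.** *For every $n\ge1$, all periods $L_i$ and all $0<Q\le P$,*

$$G_DM_{\min}(P,Q)\sim\min\left\{\frac VP,\ \frac{V(1/Q)}{Q}\right\}.\tag{4.7}$$

*Equivalently,*

$$\boxed{\,R_C(P,Q)\sim\min\big\{R_S(M_P^2/P),\ 1/Q\big\}.\,}\tag{4.8}$$

*The lower bound holds without the restriction $Q\le P$. Enclosed packets exist for every mass above a constant multiple of $M_{\min}$.*

Now make the usual Compton identification $P=M$. The duality $R_C(M)\sim R_S(M_P^2/M)$ then holds if and only if $Q\lesssim1/R_S(M_P^2/M)$. When all periods equal $R_E$, this gives Eq. (1.3). For a hierarchy of periods, the first term of Eq. (4.8) gives the piecewise power law proposed in [2].

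## 5 Horizons enclosing part of a particle

One might suspect that Theorem 1 depends on requiring the whole packet to lie inside the horizon. We now drop that requirement for quasi-spherical packets, meaning those for which $|\psi|$ depends only on $r$ and $y$. We assume that only Kaluza–Klein modes of mass at most $Q$ are present:

$$\psi=V^{-1/2}\sum_{|k|\le Q}\psi_k(x)e^{ik\cdot y}.\tag{5.1}$$

The trapped region need not be symmetric.

**Theorem 2.** *Let $n\ge2$. Suppose a quasi-spherical packet of the form (5.1), with $\Delta_\psi P\le P$, produces any trapped region. Then*

$$G_DM\gtrsim\min\{V/P,\ V(1/Q)/Q\}.$$

*For $Q\le P$, this bound is attained up to a constant factor.*

Let $N\lesssim V/V(1/Q)$ be the number of modes with $|k|\le2Q$, and put

$$A=\frac{mN}{V},\qquad\epsilon=AQ\lesssim\frac{mQ}{V(1/Q)}.$$

To prove the bound, we assume that $\epsilon$ and $mP/V$ are both smaller than a suitable constant, and show that no trapped region $\Omega$ exists.

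### 5.1 The potential

Let $U-1$ be the three-dimensional potential of $\rho$ at fixed $y$. By Newton's theorem,

$$U(r,y)=1+\int\frac{\rho(x',y)\,dx'}{4\pi\max(r,|x'|)}.$$

The density has Fourier coefficients $\rho_k(x)$ with $|k|\le2Q$ and $\|\rho_k\|_1\le m/V$. Each generates a Yukawa potential, so

$$u-U=\sum_ke^{ik\cdot y}\int\frac{e^{-|k||x-x'|}-1}{4\pi|x-x'|}\,\rho_k(x')\,dx'.$$

The function $(1-e^{-|k|s})/s$ is bounded by $|k|$, and its derivative by $|k|^2/2$. Therefore

$$|u-U|\le\epsilon,\qquad|\nabla(u-U)|\le\epsilon Q.\tag{5.2}$$

The radial dependence of $U$ satisfies

$$r(U-1)\le A,\qquad\theta\equiv-\frac{rU_r}{U}\in[0,1],\qquad(rU)_{rr}=-r\rho\le0.\tag{5.3}$$

Eq. (5.1) implies $m\int|\partial_y^\alpha\psi|^2dx\le Q^{2|\alpha|}A$ for every $y$ and every multi-index $\alpha$. Applying Cauchy–Schwarz to the integrals for $U$ and $U_r$ then gives

$$\big|\nabla_y\sqrt{U-1}\big|\le Q\sqrt{\frac Ar},\qquad|\nabla_yU|+r|\nabla_yU_r|\lesssim Q\sqrt{\frac{AU}r},\qquad|\nabla_y^2U|\lesssim\frac{Q^2A}{r}.\tag{5.4}$$

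By Proposition 1 and Eq. (5.2), $U-1\ge c_0/2$ on $\Omega$. Hence

$$r\le rU\lesssim r(U-1)\le A\qquad\text{on }\Omega.\tag{5.5}$$

### 5.2 A gap in the horizon

Let $Z\subset\mathbb R^n$ be the projection of $\Omega$, extended periodically. We claim that there is a point $y_1$ such that, with $t=|y-y_1|$,

$$0<\operatorname{dist}(y_1,Z)\le\frac1{4Q},\qquad rU\lesssim\epsilon t\quad\text{on }\Omega\cap\{t\le1/Q\}.\tag{5.6}$$

By Lemma 2 and Eq. (5.2), we can choose $y_1$ with $U(r,y_1)-1\le c_0/8$ for all $r$. In particular, $y_1\notin Z$. At points of $\Omega$ with $r>0$, the first bound in Eq. (5.4) gives

$$\sqrt{U-1}\le\sqrt{c_0/8}+tQ\sqrt{A/r}\le\tfrac12\sqrt{U-1}+tQ\sqrt{A/r}.$$

Thus $rU\lesssim t^2Q^2A\le\epsilon t$ for $t\le1/Q$. This proves the claim if $\operatorname{dist}(y_1,Z)\le1/(4Q)$.

Otherwise, replace $y_1$ by a point at distance exactly $1/(4Q)$ from $Z$. Then $t\ge1/(4Q)$ on $\Omega$, and the claim follows from Eq. (5.5).

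### 5.3 The edge of the gap cannot be trapped

Maximize

$$h=b-t^{3/2},\qquad b=r^{3/2}U^{-1/2},$$

over the compact set $\Omega\cap\{t\le1/Q\}$ in the covering space. By Eq. (5.6), the maximum is at least $-Q^{-3/2}/8$, whereas $h\le-t^{3/2}/2$ throughout this set. The maximum is therefore attained at a point with $0<t<1/Q$.

Eqs. (5.4) and (5.6) give $|\nabla_yb|\lesssim rQ\sqrt A\lesssim\epsilon^{3/2}t^{1/2}$, so that $t^{1/2}\le|\nabla_yh|\le2t^{1/2}$. The maximum point thus lies on $\Sigma$, and there $\nu=\nabla h/|\nabla h|$.

This point has $r>0$. If instead $r=0$, every $x$-direction would be tangent to $\Sigma$. Moving along $\Sigma$ in such a direction would change $t^{3/2}$ by an amount of order at most $r^2$, while increasing $b$ by an amount of order $r^{3/2}$.

At the maximum, the Laplacian of $h$ along $\Sigma$ is non-positive. This means that $H|\nabla h|\ge\nabla^2h-\operatorname{Hess}h(\nu,\nu)$. Eq. (2.5) then requires

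$$\mathcal L\equiv\nabla^2h-\operatorname{Hess}h(\nu,\nu)+p\,\frac{\nabla h\cdot\nabla u}{u}\le0.\tag{5.7}$$

We evaluate $\mathcal L$ in units of $\lambda=b/r^2=(rU)^{-1/2}$. Differentiating $\log b=2\log r-\frac12\log(rU)$ and using Eq. (5.3), we find

$$b_r=\lambda r\,\frac{3+\theta}2,\qquad b_{rr}\ge\lambda\,\frac{3+2\theta+3\theta^2}4.$$

Also $\nu_r^2\le b_r^2/t\lesssim r/t\lesssim\epsilon$. For $n\ge2$ we have $p\le8/3$, so the radial terms satisfy

$$\frac{2b_r}r+(1-\nu_r^2)b_{rr}+p\,\frac{b_rU_r}U\ge\lambda\left[\frac{15}4-\frac52\theta-\frac7{12}\theta^2-C\epsilon\right]\ge\lambda\left[\frac23-C\epsilon\right].\tag{5.8}$$

The remaining terms in $\mathcal L$ are small:

- The Hessian of $t^{3/2}$ is $O(t^{-1/2})$, which is $O(\sqrt\epsilon\,\lambda)$ by Eq. (5.6).
- The derivatives $\nabla_y^2b$ and $\nabla_yb_r$ are $O(\epsilon\lambda)$. This follows from Eq. (5.4), since $Q\sqrt{Ar}\lesssim\epsilon$ by Eq. (5.5).
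- The term $p\nabla_yh\cdot\nabla_yu/u$ is $O\big(t^{1/2}Q(\sqrt A\,\lambda+\epsilon)\big)$. This is $O(\sqrt\epsilon\,\lambda)$, since $t\le1/Q$ and $\lambda\gtrsim(Q/\epsilon)^{1/2}$.
- Replacing $U_r/U$ by $u_r/u$ changes Eq. (5.8) by $O(\epsilon\lambda)$, by Eqs. (5.2), (5.3) and (5.5).

Hence $\mathcal L\ge\lambda(2/3-C\sqrt\epsilon)>0$. This contradicts Eq. (5.7) and proves the bound.

### 5.4 Sharpness

The first family in Sec. 3.2 already has the form (5.1). For the second, convolve $\psi$ in $y$ with $Q^n\varphi(Qy)$ and renormalize. Here $\varphi$ is a fixed real Schwartz function with unit integral, whose Fourier transform is supported in the unit ball.

The new packet is quasi-spherical, has the form (5.1), is supported in $r\le\ell$ and has $\Delta_\psi P\lesssim1/\ell$. Its relative difference from the old one is $O(1/(Q\ell))=O(1/C_1)$, in both the supremum and $L^2$ norms. The change in $\rho$ is confined to $r\le\ell$, so $\Phi$ and $\ell\nabla\Phi$ change by $O(\ell^2\sup\rho/C_1)=O(\Phi_0/C_1)$. For large $C_1$ the bracket in Eq. (3.2) remains bounded below by a positive constant, and Eq. (3.3) again guarantees a trapped surface. This completes the proof of Theorem 2. ∎

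## 6 Observational consequences

Take all periods equal to $R_E\ge R_P$. Impose the Compton conditions $\Delta_\psi P\le M$ and $\Delta_\psi Q\le\min(Q,M)$. By Theorem 1, the lightest enclosed packet has mass

$$M_{\rm BH}\sim\begin{cases}M_P&(Q\lesssim1/R_*)\\[2pt]M_P\,(QR_*)^{-(1+n)}&(1/R_*\lesssim Q\lesssim M_P')\\[2pt]M_P'&(Q\gtrsim M_P').\end{cases}\tag{6.1}$$

For the packets of Theorem 2, Eq. (6.1) is the threshold for any trapped surface.

The unchanged Planck mass found in [2,3] thus persists from $Q\sim1/R_E$ all the way to $Q\sim1/R_*$. As an illustration, take $M_P'=1$ TeV and ignore numerical factors. This range extends from $10^{-4}$ eV to a few MeV for $n=2$, and from a few MeV to a few GeV for $n=6$. Using Eq. (1.1) as the criterion would instead give $M_{\rm BH}\sim M_P(QR_E)^{-n/2}$. For $n=6$, this is too small by about nine orders of magnitude at the top of the range.

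On the other hand, a packet confined to a width $1/M_P'$ in the extra dimensions can be enclosed at $M\sim M_P'$. Within the present model, this answers the question posed in the title of [3]. Duality excludes TeV black holes for matter restricted to Kaluza–Klein masses below $1/R_*$. It does not exclude them for matter localized on a thin brane, so the exclusion suggested in [5] does not hold for all states.

## 7 Conclusions

We have determined the effective Compton radius with toroidal extra dimensions, up to factors depending only on their number. It is the smaller of two lengths: the Schwarzschild radius of the dual mass, and the internal wavelength $1/Q$. The law of Lake and Carr is the first branch, and it holds over a much wider range of states than their derivation suggests. On this branch the scale $R_*$ acquires a second meaning, since $1/R_*$ is the internal momentum at which the black hole threshold begins to fall.

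These results concern semi-classical, momentarily static and conformally flat data, and they do not give collision cross-sections. Apart from Eq. (3.1), we have not found the optimal numerical coefficients. Theorem 1 holds for all $n\ge1$ without symmetry, but Theorem 2 uses quasi-spherical symmetry and $n\ge2$. For $n=1$ the positive margin in Eq. (5.8) vanishes, and we leave that case of Theorem 2 open.

## Appendix A: Proof of Proposition 1

The use of spinors with a boundary condition on the horizon goes back to [16], and the use of two copies of the exterior follows the doubling idea in [11].

Filling in any bounded components of $X\setminus\Omega$ only removes components of $\Sigma$. We may therefore assume that the exterior is connected. Put $\beta=2/p=(d-2)/(d-1)$.

**Two harmonic spinors.** Let $\gamma(a)$ be skew-Hermitian Clifford matrices with $\gamma(a)^2=-|a|^2$. Put $\mathcal D=\sum\gamma(e_i)\partial_i$ and $\hat\nu=\gamma(\nu)$, and take all spinors to be periodic. Let $\mathcal G$ be the periodic sum of $\Gamma$, and define the Cauchy integral

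$$\mathcal C\phi(z)=\int_\Sigma\gamma\big(\nabla\mathcal G(z-z')\big)\phi(z')\,dA.$$

We use the standard properties of layer potentials on a smooth surface [17,18]. They apply here because $\mathcal G-\Gamma$ is smooth near the origin. For smooth $\phi$, the spinor $\mathcal C\phi$ solves $\mathcal D\mathcal C\phi=0$ outside $\Omega$, is smooth up to $\Sigma$, and vanishes at infinity. Its exterior boundary value is $(\mathcal T-\frac12\hat\nu)\phi$, where the principal value operator $\mathcal T$ is self-adjoint.

The Kerzman–Stein operator $\mathcal K=\hat\nu\mathcal T+\mathcal T\hat\nu$ is skew-adjoint and is a pseudodifferential operator of order $-1$. So for a constant unit spinor $\chi_0$, the equation $(1+\mathcal K)\phi=-\chi_0$ has a smooth solution. Set

$$\chi_1=\chi_0+\mathcal C(\hat\nu\phi),\qquad\chi_2=\mathcal C\phi.$$

On $\Sigma$ we have $\chi_1+\hat\nu\chi_2=\chi_0+(1+\mathcal K)\phi=0$. Hence $\chi_2=\hat\nu\chi_1$ and $|\chi_1|=|\chi_2|$ there.

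In an orthonormal tangent frame $e_a$, the Dirac equation reads $\partial_\nu\chi=\hat\nu\sum\gamma(e_a)\partial_a\chi$. Using $\sum\gamma(e_a)\gamma(\partial_a\nu)=-H$, we obtain $\partial_\nu\chi_2=-H\chi_2-\hat\nu\,\partial_\nu\chi_1$. Therefore

$$\partial_\nu\big(|\chi_1|^2+|\chi_2|^2\big)=-2H|\chi_1|^2\quad\text{on }\Sigma.\tag{A.1}$$

**Comparison with $u$.** If $\mathcal D\chi=0$ in $d$ flat dimensions, then $|\chi|^\beta$ is subharmonic [17,19]. Thus $F=|\chi_1|^\beta+|\chi_2|^\beta$ is subharmonic outside $\Omega$ and tends to one at infinity. By Eq. (A.1), $\partial_\nu F=-HF/p$ at points of $\Sigma$ where $F>0$.

We claim that $F\le u$. Otherwise $F/u$ attains a maximum $a>1$. The function $F-au$ is subharmonic, non-positive and negative at infinity, so it can vanish only on $\Sigma$. At such a point Hopf's lemma gives $\partial_\nu(F-au)<0$. But Eq. (2.5) gives $\partial_\nu(F-au)\ge-H(F-au)/p=0$, a contradiction.

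On $\Sigma$ it follows that $|\chi_1|^\beta\le u/2\le u-1/2$. Let $v$ be the equilibrium potential of $\Omega$, which equals one on $\Omega$, is harmonic outside and vanishes at infinity. The maximum principle gives

$$|\chi_1|^\beta\le1+\Phi-v/2\quad\text{outside }\Omega.\tag{A.2}$$

**An averaged inequality.** Put $w=\Phi+v$. On $\mathbb R^d$ this is the potential $\Gamma*\mu$ of a positive periodic measure $\mu$. Define

$$\eta=\min\{1,(2-2w)_+\},\qquad q=\operatorname{Re}\langle\eta\chi_1,\chi_0\rangle.$$

The cut-off $\eta$ vanishes near $\Omega$ and equals one where $w\le1/2$. Where $\eta>0$ we have $\Phi<1$. Since $1<1/\beta\le2$, Eq. (A.2) then gives $|\chi_1|\le1+3\Phi-v/2\le4$. Hence $q\le1+3\Phi-v/2$ everywhere.

We also have $-\nabla^2(\eta\chi_1)=\mathcal D\big(\gamma(\nabla\eta)\chi_1\big)$. Thus $-\nabla^2q=\nabla\cdot\mathbf j$ for a vector field $\mathbf j$ with compact support in $X$ and $|\mathbf j|\le4|\nabla\eta|$. Since $q\to1$ at infinity, $q=1+\nabla\Gamma*\mathbf j$.

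Place the origin at an arbitrary point of $\Omega$, and let a bar denote the average over the sphere $|z|=s$ in $\mathbb R^d$. Newton's theorem gives $\bar\Phi\le\Phi(0)$ and $\bar q\ge1-4\int_{|z|>s}|\nabla\Gamma||\nabla\eta|$. Combining these with the upper bound on $q$, we obtain

$$\bar w(s)\le7\Phi(0)+8\int_{|z|>s}|\nabla\Gamma||\nabla\eta|\,dz.\tag{A.3}$$

**The error term.** Note that $\bar w(s)\sim\int\max(s,|z|)^{2-d}d\mu$. Suppose $\bar w(s)\le2^{-d}$. For $t=2^is$ with $i\ge0$, let $B_t$ be the ball of radius $t$ and put $\mu_t=\mu(B_{4t})$. Summing a geometric series gives

$$\sum_t\mu_t\,t^{2-d}\lesssim\bar w(s).\tag{A.4}$$

Write $w=w_1+w_2$, where $w_1$ is generated by the part of $\mu$ in $B_{4t}$. On $B_{2t}$ we have $w_2\le2^{d-2}\bar w(s)\le1/4$ and $|\nabla w_2|\lesssim1/t$. Let $Y=B_{2t}\cap\{w>1/2\}$, so that $w_1>1/4$ on $Y$.

The integrals of $\Gamma$ and $|\nabla\Gamma|$ over a set of given volume are largest for a centred ball. Therefore

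$$\frac{|Y|}4\le\int_Yw_1\lesssim\mu_t|Y|^{2/d},\qquad\int_Y|\nabla w_1|\lesssim\mu_t|Y|^{1/d}.$$

The first estimate gives $|Y|\lesssim\mu_t^{d/(d-2)}$. We also have $\int_Y|\nabla w_2|\lesssim|Y|/t\lesssim|Y|^{(d-1)/d}$. Since $|\nabla\eta|\le2|\nabla w|$, and $\nabla\eta=0$ almost everywhere in $B_{2t}\setminus Y$,

$$\int_{t<|z|<2t}|\nabla\Gamma||\nabla\eta|\lesssim\big(\mu_t\,t^{2-d}\big)^{(d-1)/(d-2)}.$$

Summing over $t$ and using Eq. (A.4), we find that Eq. (A.3) becomes

$$\bar w(s)\le7\Phi(0)+C\,\bar w(s)^{1+1/(d-2)}.\tag{A.5}$$

The function $\bar w(s)$ is continuous. It tends to $w(0)\ge1$ as $s\to0$ and to zero as $s\to\infty$. We can therefore choose $s$ so that $\bar w(s)$ equals $\delta=\min\{2^{-d},(2C)^{2-d}\}$. Eq. (A.5) then gives $\Phi(0)\ge\delta/14$. ∎

## Appendix B: Proof of the trace inequality

Take a Littlewood–Paley decomposition $F=\sum_{j\in\mathbb Z}F_j$, where $F_j$ has frequencies of order $2^j$. The series converges uniformly, and the numbers $a_j=2^j\|F_j\|_2$ satisfy $\sum a_j^2\lesssim\|\nabla F\|_2^2$.

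Any function $g$ in the same frequency band as $F_j$ obeys $g=g*\varphi_j$, where $\varphi_j(y)=2^{jn}\varphi(2^jy)$ for a fixed even Schwartz function $\varphi$. Hence $|g|^2\lesssim|g|^2*|\varphi_j|$. The hypothesis on $\mu$ gives $|\varphi_j|*\mu\lesssim2^j$, so $\|g\|_{L^2(\mu)}\lesssim2^{j/2}\|g\|_2$.

Apply this to $g=F_j(\cdot+h)-F_j$, for which $\|g\|_2\lesssim\min(1,2^j|h|)\|F_j\|_2$. With $\kappa(s)=\min(s^{1/2},s^{-1/2})$, we obtain

$$|h|^{-1/2}\,\|F(\cdot+h)-F\|_{L^2(\mu)}\lesssim\sum_j\kappa(2^j|h|)\,a_j.$$

Since $\sum_j\kappa(2^j|h|)\lesssim1$, the square of the right-hand side is $O\big(\sum_j\kappa(2^j|h|)a_j^2\big)$. The integral of $\kappa(2^j|h|)$ against $dh/|h|^n$ is finite and independent of $j$. Integrating over $h$ therefore gives Eq. (4.4). ∎
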